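\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\FF}{FF}
\DeclareMathOperator{\lh}{lh}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frd}{\mathfrak{d}}


\begin{document}

\title{Higher Independence and $\kappa$-Sacks Destructibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

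\begin{abstract}
The main theorem of Fischer and Montoya's \emph{Higher Independence} asserts that if $\kappa$ is measurable and $2^\kappa=\kappa^+$, then some maximal $\kappa$-independent family is indestructible by products of $\kappa$-Sacks forcing. We give a short proof that this assertion is false: for every strongly inaccessible $\kappa$, a single $\kappa$-Sacks generic destroys all maximal $\kappa$-independent families of the ground model. The model proposed for $\fri(\kappa)=\kappa^+<2^\kappa$ in fact satisfies $\fri(\kappa)=\fru(\kappa)=2^\kappa$.

On the positive side, we show directly that the original hypotheses yield a c.c.c.\ extension in which $\frd(\kappa)=\kappa^+<\fri(\kappa)<\fru(\kappa)\leq 2^\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be a regular uncountable cardinal. A family $\calA$ of subsets of $\kappa$ is \emph{$\kappa$-independent} if, whenever we take finitely many distinct members of $\calA$ and replace some of them by their complements, the resulting sets have unbounded intersection. We write $\fri(\kappa)$ for the least size of a maximal such family, $\fru(\kappa)$ for the least size of a base of a uniform ultrafilter on $\kappa$, and $\frd(\kappa)$ for the dominating number of ${}^\kappa\kappa$.

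On $\omega$, Shelah's work on $\fri<\fru$ provides, under CH, a maximal independent family which survives Sacks forcing (see~\cite{Sh,FM1}). Fischer and Montoya~\cite{FM} introduced $\fri(\kappa)$ and stated the following higher analogue as their main theorem. Here $\bbS^\lambda_\kappa$ denotes the $\kappa$-support product of $\lambda$ copies of the $\kappa$-Sacks forcing $\bbS_\kappa$.

\begin{quote}
$(\star)$ If $\kappa$ is measurable and $2^\kappa=\kappa^+$, then some maximal $\kappa$-independent family is still maximal after forcing with $\bbS_\kappa^\lambda$.
\end{quote}

This note began as an attempt to simplify the proof of $(\star)$. We do not give such a proof, because the conclusion of $(\star)$ fails at every $\kappa$ satisfying its hypothesis, for every $\lambda\geq 1$. With the definitions of~\cite{FM}, we prove:

\begin{thm*}
Let $\kappa$ be strongly inaccessible and $\lambda\geq 1$. Then no $\kappa$-independent family of the ground model is maximal after forcing with $\bbS^\lambda_\kappa$. If moreover $2^\kappa=\kappa^+$ and $\lambda\geq\kappa^{++}$, then $\bbS^\lambda_\kappa$ forces that $\fri(\kappa)$ and $\fru(\kappa)$ are both at least $\lambda$.
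\end{thm*}

The proof has three steps, and its first assertion needs no fusion argument. First, if a family stays maximal in a $\kappa$-Sacks extension, then some uniform ultrafilter of the ground model generates an ultrafilter there. Second, a uniform ultrafilter either has an image extending the club filter or is regular. Third, in both cases one can read off from the generic branch a set which the ultrafilter does not decide.

The first step rests on the fact that a maximal independent family is densely maximal below some boolean combination. This is due to Kunen~\cite{Ku} (see~\cite[Section 2]{EF}, and~\cite{GS} for $\omega$). The filter used in that step is a version of the density filter of~\cite{Sh,FM1}. The second step is an argument from the theory of irregular ultrafilters developed by Kanamori~\cite{Ka76} and Ketonen~\cite{Ke}. A related dichotomy at $\aleph_\omega$, together with a splitting set defined from a regularizing family, appears in recent work of Wu~\cite{Wu}. To the best of our knowledge, the regular case of the third step and the theorem itself are new. The contrast with the countable setting is visible in that case: we use that the union of an $\omega$-chain in $2^{<\kappa}$ is again a node.

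In~\cite{FM}, the statement $(\star)$ serves to establish the consistency of $\fri(\kappa)=\kappa^+<2^\kappa$. We neither prove nor refute this consistency statement. The inequality $\fri(\kappa)<2^\kappa$, however, can be forced from the same hypotheses:

\begin{thm*}
Let $\kappa$ be measurable and $2^\kappa=\kappa^+$. After adding $\kappa^{+\omega}$ Cohen reals,
$$\frd(\kappa)=\kappa^+<\fri(\kappa)=\kappa^{+\omega}<\fru(\kappa)\leq 2^\kappa.$$
\end{thm*}

The family witnessing this is an explicit, finitary version of Kunen's construction of maximal $\sigma$-independent families~\cite{Ku}. Eskew and Fischer~\cite{EF} have already built on that construction to obtain, from a measurable, higher independence numbers which are singular and lie strictly between $\kappa^+$ and $2^\kappa$. Earlier, Raghavan and Shelah~\cite{RS} added singularly many Cohen sets to obtain $\fru(\kappa)<2^\kappa$. What we add is an elementary verification and the inequality $\fri(\kappa)<\fru(\kappa)$, whose consistency is asked for in~\cite{FM}.

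\medskip
\noindent
\emph{Structure of the paper:} Sections~\ref{sec_dense}, \ref{sec_dich} and~\ref{sec_sacks} carry out the three steps above. Section~\ref{sec_cohen}, which is independent of them apart from notation, proves the second theorem. Section~\ref{sec_questions} records what remains open. In an appendix we exhibit a step of~\cite{FM} which fails. No result of~\cite{FM} is used.

\section{Dense Maximality and Ultrafilters}\label{sec_dense}

Throughout, $\kappa$ is regular and uncountable. An ultrafilter on $\kappa$ is \emph{uniform} if all its members are unbounded.

\begin{defi} Let $\calA$ be a $\kappa$-independent family.
\begin{enumerate}
\item $\FF(\calA)$ is the set of finite partial functions from $\calA$ to $2$, ordered by extension.
\item For $h\in\FF(\calA)$, the \emph{boolean combination} $\calA^h$ is the set of all $\alpha<\kappa$ such that for each $A\in\dom(h)$ we have $\alpha\in A$ if and only if $h(A)=0$. For $M\subseteq\FF(\calA)$ let $\calA[M]=\bigcup_{h\in M}\calA^h$.
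\item We say that $h$ \emph{decides} $X\subseteq\kappa$ if $\calA^h\cap X$ or $\calA^h\setminus X$ is bounded.
\end{enumerate}
\end{defi}

Thus $\calA$ is maximal if and only if every $X\subseteq\kappa$ is decided by some $h$. If $h$ decides $X$, so does every extension of $h$. Incompatible functions give disjoint boolean combinations, and by the $\Delta$-system lemma every antichain in $\FF(\calA)$ is countable.

\begin{lem}[Kunen]\label{dense}
If $\calA$ is a maximal $\kappa$-independent family, then there is $h_0\in\FF(\calA)$ such that for every $X\subseteq\kappa$ the functions deciding $X$ are dense below $h_0$.
\end{lem}

\begin{proof}
Let $D$ be the set of all $h$ for which there is $X_h\subseteq\kappa$ that no extension of $h$ decides. If the lemma fails, then $D$ is dense, and so it contains a maximal antichain $M$ of $\FF(\calA)$. Put $X=\bigcup_{h\in M}(X_h\cap\calA^h)$. Some $g$ decides $X$, and by extending $g$ we may assume that $g\supseteq h$ for some $h\in M$. Since $X$ and $X_h$ agree on $\calA^h$, the function $g$ decides $X_h$, a contradiction.
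\end{proof}

\begin{lem}\label{ultra}
Let $V\subseteq W$ be transitive models of ZFC with the same $\omega$-sequences of ordinals, and let $\kappa$ be regular and uncountable in $W$. Suppose that $\calA\in V$ is a maximal $\kappa$-independent family in $W$. Then in $V$ there is a uniform ultrafilter $\calU$ on $\kappa$ such that every $X\subseteq\kappa$ in $W$ contains, or is disjoint from, a member of $\calU$. This member can be taken of the form $\calA[M]\setminus\gamma$ with $M$ countable and $\gamma<\kappa$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{dense} in $W$ to obtain $h_0$. In $V$, let
$$\calF=\{\calA[M]\setminus\gamma:\ \gamma<\kappa,\ M\subseteq\FF(\calA)\text{ is countable and predense below }h_0\}.$$
Given finitely many sets predense below $h_0$, we can extend $h_0$ successively to an $h$ which extends a member of each. Hence every finite intersection of members of $\calF$ contains a tail of a boolean combination, and so is unbounded. Extend $\calF$ in $V$ to a uniform ultrafilter $\calU$.

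Let $X\subseteq\kappa$ be in $W$. Working in $W$, choose a maximal antichain $M$ below $h_0$ consisting of functions which decide $X$. Let $M_0$ be the set of $h\in M$ for which $\calA^h\cap X$ is bounded, and let $M_1=M\setminus M_0$. As $M$ is countable, there is a single $\gamma<\kappa$ such that
$$(\calA[M_0]\setminus\gamma)\cap X=\emptyset\qquad\text{and}\qquad \calA[M_1]\setminus\gamma\subseteq X.$$
Since $\FF(\calA)\in V$, its countable subsets $M_0$ and $M_1$ belong to $V$ and are countable there. So the sets $\calA[M_0]\setminus\gamma$ and $\calA[M_1]\setminus\gamma$ are in $V$, and their union is in $\calF$. Therefore one of them is in $\calU$.
\end{proof}

\begin{cor}\label{u_i}
$\fru(\kappa)\leq\fri(\kappa)^{\aleph_0}$.
\end{cor}

\begin{proof}
The case $V=W$ gives $\fru(\kappa)\leq\fri(\kappa)^{\aleph_0}\cdot\kappa$, and $\fru(\kappa)>\kappa$ by the usual diagonalization.
\end{proof}

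\section{A Dichotomy for Uniform Ultrafilters}\label{sec_dich}

The second alternative below says that $\calU$ is regular. The argument is classical (compare~\cite{Ka76,Ke}), and we give it in full.

\begin{lem}\label{dichotomy}
Let $\calU$ be a uniform ultrafilter on $\kappa$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is $f:\kappa\to\kappa$ such that $f[B]$ is stationary for every $B\in\calU$.
\item[(b)] There are $B_\xi\in\calU$, for $\xi<\kappa$, such that $\{\xi:\alpha\in B_\xi\}$ is finite for every $\alpha<\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (a) fails. We define the sets $B_\xi$ together with a decreasing sequence of clubs $\langle C_\xi:\xi<\kappa\rangle$. Let $C_0=\kappa$ and take intersections at limits. Given $C_\xi$, put
$$f_\xi(\alpha)=\sup(C_\xi\cap\alpha).$$
Since $f_\xi$ does not witness (a), there are $B_\xi\in\calU$ and a club $C_{\xi+1}\subseteq C_\xi$ disjoint from $f_\xi[B_\xi]$. By uniformity we may assume that $\min B_\xi>\min C_\xi$. Then $f_\xi(\alpha)\in C_\xi\setminus C_{\xi+1}$ for all $\alpha\in B_\xi$.

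Let $\xi<\eta$ and $\alpha\in B_\xi\cap B_\eta$. We have $f_\eta(\alpha)\leq f_\xi(\alpha)$, since $C_\eta\subseteq C_\xi$. The inequality is strict, since $f_\eta(\alpha)$ belongs to $C_{\xi+1}$ and $f_\xi(\alpha)$ does not. Thus a point lying in $B_\xi$ for infinitely many $\xi$ would give an infinite descending sequence of ordinals.
\end{proof}

\section{$\kappa$-Sacks Destructibility}\label{sec_sacks}

In this section $\kappa$ is strongly inaccessible. We write $\lh(t)$ for the length of $t\in 2^{<\kappa}$. A node $u$ \emph{splits} in a tree $p$ if $u^\frown 0$ and $u^\frown 1$ are both in $p$. The following poset is due to Kanamori~\cite{Ka80} and is the one used in~\cite{FM}.

\begin{defi}\label{sacks}
The conditions of $\bbS_\kappa$, ordered by inclusion, are the nonempty sets $p\subseteq 2^{<\kappa}$ which are closed under initial segments and satisfy:
\begin{enumerate}
\item every node of $p$ has an extension which splits in $p$;
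\item $p$ is closed under unions of increasing sequences of length less than $\kappa$;
\item a node of limit length splits in $p$ whenever cofinally many of its proper initial segments do.
\end{enumerate}
$\bbS^\lambda_\kappa$ is the product of $\lambda$ copies of $\bbS_\kappa$ with supports of size at most $\kappa$.
\end{defi}

We use two standard facts (see~\cite{Ka80,FT}). First, in $\bbS_\kappa$ and in $\bbS^\lambda_\kappa$ decreasing sequences of length less than $\kappa$ have lower bounds. So these posets add no sequences of ordinals of length less than $\kappa$, and $\kappa$ remains inaccessible. Second, if $2^\kappa=\kappa^+$, then $\bbS^\lambda_\kappa$ has the $\kappa^{++}$-c.c.\ and preserves all cardinals. The second fact is needed only for Theorem~\ref{values}.

For $t\in p\in\bbS_\kappa$, let $p_t$ be the condition consisting of the nodes of $p$ comparable with $t$. A nonempty set $\bbP\subseteq\bbS_\kappa$ is \emph{closed under restrictions} if $p_t\in\bbP$ whenever $t\in p\in\bbP$. Forcing with such a $\bbP$ adds a unique $x\in 2^\kappa$ which is a branch through all trees in the generic filter, and $p_t\Vdash t\subseteq\dot x$. The main case is $\bbP=\bbS_\kappa$.

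\begin{lem}\label{split}
Let $\bbP\subseteq\bbS_\kappa$ be closed under restrictions and let $\calU$ be a uniform ultrafilter on $\kappa$. Then $\bbP$ adds a set $X\subseteq\kappa$ such that every member of $\calU$ meets both $X$ and $\kappa\setminus X$.
\end{lem}

\begin{proof}
We shall define ordinals $\delta_\alpha<\kappa$ in the extension and put
$$X=\{\alpha<\kappa: x(\delta_\alpha)=1\}.$$
By genericity it suffices, given $p\in\bbP$ and $B\in\calU$, to find $\alpha\in B$ and two extensions of $p$ which force different values for $\dot x(\dot\delta_\alpha)$. There are two cases, according to Lemma~\ref{dichotomy}.

\medskip
\noindent
\emph{Case (a).} Let $\delta_\alpha=f(\alpha)$. Given $p$ and $B$, use Definition~\ref{sacks} to build a continuous, strictly increasing $\kappa$-sequence of splitting nodes of $p$. Their lengths form a club, which meets $f[B]$. So there are $\alpha\in B$ and a splitting node $u$ of $p$ with $\lh(u)=f(\alpha)$. For each $i<2$, the condition $p_{u^\frown i}$ forces $\dot x(\dot\delta_\alpha)=i$.

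\medskip
\noindent
\emph{Case (b).} As $|2^{<\kappa}|=\kappa$, we may reindex the family in (b) as $\langle B_t:t\in 2^{<\kappa}\rangle$. For each $\alpha$, the set $s_\alpha=\{t:\alpha\in B_t\}$ is finite. Let $\delta_\alpha$ be the least $\delta$ such that no member of $s_\alpha$ extends $x\restriction(\delta+1)$. Thus $x(\delta_\alpha)$ is the direction in which $x$ leaves the tree generated by $s_\alpha$.

Given $p$ and $B$, let $i_n\in\{0,1\}$ be the parity of $n$, and choose splitting nodes $u_n$ of $p$ such that $u_{n+1}$ extends ${u_n}^\frown(1-i_n)$ for all $n<\omega$. Then $t=\bigcup_n u_n$ belongs to $2^{<\kappa}$. Pick $\alpha\in B\cap B_t$, so that $t\in s_\alpha$.

The nodes $v_n={u_n}^\frown i_n$ belong to $p$ and are pairwise incomparable, so each member of $s_\alpha$ extends at most one of them. Hence for all sufficiently large $n$ no member of $s_\alpha$ extends $v_n$, although $t\in s_\alpha$ extends $u_n$. For such $n$,
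$$p_{v_n}\Vdash\ \dot\delta_\alpha=\lh(u_n)\ \text{ and }\ \dot x(\dot\delta_\alpha)=i_n.$$
It remains to take one large even $n$ and one large odd $n$.
\end{proof}

\begin{thm}\label{main}
Let $\kappa$ be strongly inaccessible, let $\lambda\geq1$ and let $G$ be $\bbS^\lambda_\kappa$-generic over $V$. Then no $\kappa$-independent family $\calA\in V$ is maximal in $V[G]$.
\end{thm}

\begin{proof}
If $\calA$ were maximal in $V[G]$, it would be maximal in the submodel $W=V[G(0)]$, which is an $\bbS_\kappa$-generic extension of $V$. The model $W$ has no new $\omega$-sequences of ordinals and $\kappa$ is regular in it. By Lemma~\ref{ultra} there is a uniform ultrafilter $\calU$ of $V$ such that every subset of $\kappa$ in $W$ contains, or is disjoint from, a member of $\calU$. This contradicts Lemma~\ref{split}.
\end{proof}

Measurable cardinals are strongly inaccessible, so Theorem~\ref{main} refutes $(\star)$. Since the ground model is arbitrary, it does not help to adjoin the family by a preliminary forcing, as long as $\kappa$ remains inaccessible.

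\begin{thm}\label{values}
Let $\kappa$ be strongly inaccessible, $2^\kappa=\kappa^+$, and let $\lambda\geq\kappa^{++}$ be a cardinal. Then $\bbS^\lambda_\kappa$ forces $\fri(\kappa)\geq\lambda$ and $\fru(\kappa)\geq\lambda$. If $\lambda^{\kappa^+}=\lambda$, it forces $\fri(\kappa)=\fru(\kappa)=2^\kappa=\lambda$.
\end{thm}

\begin{proof}
Let $G$ be generic and let $\calX\in V[G]$ be a family of fewer than $\lambda$ subsets of $\kappa$. By the $\kappa^{++}$-c.c., a nice name for a subset of $\kappa$ involves at most $\kappa^+$ coordinates. Hence $\calX\in V_1=V[G\restriction J]$ for some $J\subseteq\lambda$ in $V$ with $|J|<\lambda$. Pick $\eta\in\lambda\setminus J$. Then $V_2=V_1[G(\eta)]$ is a generic extension of $V_1$ by $\bbP=(\bbS_\kappa)^V$. All these models have the same sequences of ordinals of length less than $\kappa$. So in $V_1$ the cardinal $\kappa$ is inaccessible and $\bbP$ is a subset of $\bbS_\kappa$ closed under restrictions. Thus Lemma~\ref{split} applies to $\bbP$ in $V_1$.

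If $\calX$ were a maximal $\kappa$-independent family in $V[G]$, it would be one in $V_2$, and Lemma~\ref{ultra} for $V_1\subseteq V_2$ would contradict Lemma~\ref{split}. If $\calX$ were a base of a uniform ultrafilter in $V[G]$, it would be such a base in both $V_1$ and $V_2$, again contradicting Lemma~\ref{split}. Finally, if $\lambda^{\kappa^+}=\lambda$, then there are only $\lambda$ nice names for subsets of $\kappa$.
\end{proof}

\section{Adjoining a Small Maximal $\kappa$-Independent Family}\label{sec_cohen}

In this section $\kappa$ is measurable, $2^\kappa=\kappa^+$ and $\mu=\kappa^{+\omega}$. Fix a $\kappa$-complete nonprincipal ultrafilter $\calU$ on $\kappa$. Let $\bbC$ be the poset of finite partial functions from $\mu$ to $2$. It is c.c.c., so it preserves cardinals and cofinalities.

Consider the functions from $\kappa$ to $\mu$ modulo $\calU$, and let $E$ contain exactly one representative of each class which has no constant member. Then $|E|=\mu$. Indeed, by countable completeness every function is equivalent to one into some $\kappa^{+n}$ with $1\leq n<\omega$, and $(\kappa^{+n})^\kappa=\kappa^{+n}$ by Hausdorff's formula. Conversely, the injections $\alpha\mapsto\kappa\cdot\xi+\alpha$, for $\xi<\mu$, have pairwise disjoint ranges. As $|\calU|=\kappa^+$, we can fix a list $\langle Z_f:f\in E\rangle$ of the members of $\calU$ in which each of them occurs infinitely often.

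\begin{defi}
Let $G$ be $\bbC$-generic and $g=\bigcup G$. Put $\calA=\{A_f:f\in E\}$, where
$$A_f=\{\alpha\in Z_f: g(f(\alpha))=0\}.$$
\end{defi}

\begin{lem}\label{cohen}
In $V[G]$, the family $\calA$ is a maximal $\kappa$-independent family.
\end{lem}

\begin{proof}
We index the boolean combinations by finite partial functions $h$ from $E$ to $2$. Let $Y_h$ be the set of those $\alpha<\kappa$ which lie in $Z_f$ for all $f\in\dom(h)$ and at which the functions in $\dom(h)$ take pairwise distinct values. Then $Y_h\in\calU$. For $\alpha\in Y_h$, the set $r_{h,\alpha}=\{(f(\alpha),h(f)):f\in\dom(h)\}$ is a condition, and
$$\alpha\in\calA^h\iff r_{h,\alpha}\in G.$$

To see independence, fix $h$, a condition $p$ and $\gamma<\kappa$. No $f\in E$ is constant on a set in $\calU$, so there is $\alpha\in Y_h\setminus\gamma$ with $f(\alpha)\notin\dom(p)$ for all $f\in\dom(h)$. Then $p\cup r_{h,\alpha}$ forces $\alpha\in\calA^h$. Hence each $\calA^h$ is unbounded. In particular, the sets $A_f$ are pairwise distinct.

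To see maximality, fix a condition $p$ and a name $\dot X$ for a subset of $\kappa$. For each $\alpha<\kappa$ choose $p_\alpha\supseteq p$ which decides whether $\alpha\in\dot X$. By countable completeness, for all $\alpha$ in some member of $\calU$ the decision is the same and
$$p_\alpha\setminus p=\{(e_k(\alpha),\varepsilon_k):k<n\},\qquad e_0(\alpha)<\dots<e_{n-1}(\alpha),$$
where $n$ and the $\varepsilon_k$ do not depend on $\alpha$. Modulo $\calU$ the functions $e_k$ are distinct, and each is equal to a constant or to a member of $E$. Adding the constant coordinates to $p$, we obtain a condition $q\supseteq p$, a function $h$ and a set $Z\subseteq Y_h$ in $\calU$ such that
$$p_\alpha=q\cup r_{h,\alpha}\qquad\text{for all }\alpha\in Z,$$
and all these conditions make the same decision.

Choose $f\in E\setminus\dom(h)$ with $Z_f=Z$. If $q\in G$ and $\alpha\in\calA^h\cap A_f$, then $\alpha\in Z$ and $r_{h,\alpha}\in G$, whence $p_\alpha\in G$. So $q$ forces that the boolean combination $\calA^h\cap A_f$ is contained in $\dot X$ or disjoint from it. As $p$ was arbitrary, $\calA$ is maximal.
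\end{proof}

\begin{thm}\label{positive}
In $V[G]$ we have $\frd(\kappa)=\kappa^+<\fri(\kappa)=\mu<\fru(\kappa)\leq2^\kappa$.
\end{thm}

\begin{proof}
By the c.c.c., the $\kappa^+$ many functions in ${}^\kappa\kappa\cap V$ form a dominating family, so $\frd(\kappa)=\kappa^+$. By Lemma~\ref{cohen}, $\fri(\kappa)\leq\mu$.

Say that $X$ \emph{splits} $B$ if $B\cap X$ and $B\setminus X$ are both unbounded. Given fewer than $\mu$ unbounded subsets of $\kappa$, there is a single set splitting all of them. Indeed, they lie in $V[G\restriction J]$ for some $J\in V$ of size less than $\mu$, and the subset of $\kappa$ added by $\kappa$ coordinates outside $J$ splits them by genericity. Applied to boolean combinations, this gives $\fri(\kappa)\geq\mu$.

Finally, suppose that a uniform ultrafilter $\calD$ on $\kappa$ has a base of size at most $\mu$. Write this base as an increasing union $\bigcup_{n<\omega}\calB_n$ with $|\calB_n|<\mu$. Since $\kappa\leq 2^{\aleph_0}$, the ultrafilter $\calD$ is not countably complete, so there is a partition $\langle P_n:n<\omega\rangle$ of $\kappa$ into sets not in $\calD$. Choose $X_n$ splitting every unbounded set of the form $B\cap P_n$ with $B\in\calB_n$, and let $X=\bigcup_n(X_n\cap P_n)$. If $B\in\calB_m$, then $B\setminus\bigcup_{n<m}P_n\in\calD$, so $B\cap P_n$ is unbounded for some $n\geq m$. Hence $X$ splits every member of the base, which is impossible.
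\end{proof}

\section{Concluding Remarks and Questions}\label{sec_questions}

Theorem~\ref{positive} shows that the exponent in Corollary~\ref{u_i} cannot be dropped. It does not give the value $\kappa^+$ for $\fri(\kappa)$, and Theorem~\ref{values} rules out the model proposed for this purpose in~\cite{FM}. We are therefore left with:

\begin{question}
Is $\fri(\kappa)=\kappa^+<2^\kappa$ consistent for a regular uncountable $\kappa$?
\end{question}

By Corollary~\ref{u_i}, such a model with $\kappa^{\aleph_0}=\kappa$ would also satisfy $\fru(\kappa)=\kappa^+<2^\kappa$. In the model of Theorem~\ref{positive} the cardinal $\kappa$ lies below the continuum, which suggests a second problem.

\begin{question}
Is $\fri(\kappa)<2^\kappa$ consistent with $\kappa$ strongly inaccessible?
\end{question}

\section{Appendix: The Poset $\bbP_\calU$}

Let $\calU$ be a normal measure on $\kappa$. In~\cite[Section 3]{FM}, the family intended to witness $(\star)$ is added by a poset $\bbP_\calU$. A condition is a pair $(\calA,A)$ in which $\calA$ is a $\kappa$-independent family of size $\kappa$ and $A\in\calU$ has unbounded intersection with every $\calA^h$. The order is given by $(\calB,B)\leq(\calA,A)$ if $\calB\supseteq\calA$ and $B\setminus A$ is bounded.

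The first lemma of that section states that $\bbP_\calU$ is $\kappa^+$-closed. Its proof treats only sequences of length exactly $\kappa$, whereas the later arguments need lower bounds for shorter sequences as well. These need not exist.

\begin{lem}
Below every condition of $\bbP_\calU$ there is a decreasing $\omega$-sequence with no lower bound.
\end{lem}

\begin{proof}
Let $(\calA,A)$ be a condition. Taking a member of $\calA$ or its complement, we find a boolean combination $Z\notin\calU$. There are at most $\kappa$ sets of the form $\calA^h\cap A$, each of size $\kappa$. So a recursion of length $\kappa$ gives a partition $\langle P_n:n<\omega\rangle$ of $\kappa$ such that every $P_n$ has unbounded intersection with each of them. Put
$$A_n=A\setminus\Big(Z\cap\bigcup_{m<n}P_m\Big).$$
Then $A_n$ contains both $A\setminus Z\in\calU$ and $A\cap P_n$, so the pairs $(\calA,A_n)$ form a decreasing sequence of conditions. Suppose that $(\calB,B)$ is a lower bound. Each $B\setminus A_n$ is bounded and $\bigcap_nA_n=A\setminus Z$, so $B\cap Z$ is bounded. But $Z$ is a boolean combination of $\calB$, so $(\calB,B)$ is not a condition.
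\end{proof}

\end{document}
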